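\documentclass[a4paper,11pt]{article}
\usepackage{jheppub}
\usepackage{amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{\boldmath The three-loop vacuum tetrahedron with six masses in arbitrary dimensions and beyond}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{We calculate the three-loop vacuum integral with six propagators and six independent masses, keeping the exact dependence on the space-time dimension. The Schwinger parameters are extended to the cone of positive matrices, where the Siegel integral applies, and the excess is removed by inclusion and exclusion. The result consists of one-loop functions and six single integrals over them, so that at most two integrations over elementary functions remain. The same method gives the two-loop kite integral with five masses. For equal masses we prove, to all orders in $\epsilon$, that the normalized tetrahedron has uniform weight and contains only multiple polylogarithms at sixth roots of unity. This had been observed numerically through weight six.}

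\begin{document}
\maketitle
\flushbottom

\section{Introduction}

Massive vacuum integrals determine effective potentials \cite{Martin} and the coefficients of large-mass expansions, and they fix boundary values for integrals with external legs. A formula that is exact in the dimension $D=4-2\ep$ is especially valuable, because it contains all the orders in $\ep$ needed at higher loops. At three loops every vacuum integral belongs to one family, whose most complicated member is the tetrahedron with six lines.

At two loops an exact formula for arbitrary masses was given by Davydychev and Tausk \cite{DT}. At three loops, hypergeometric results are available for diagrams with four and five lines \cite{GuZhang,ZhangFeng}. Wang and Yang \cite{WY} used the Meijer theorem to write the equal-mass four-line diagram as a sum of double series. For the tetrahedron they derived a twenty-fold Mellin-Barnes representation and performed one of its integrations. The six-mass tetrahedron is known in $D=3$ \cite{FH,Rajantie}. Its finite part in $D=4$ can be computed from a two-dimensional integral of elementary functions \cite{Freitas}, from differential equations \cite{MR}, or from a one-dimensional integral containing complete elliptic integrals \cite{B22}. The related five-mass kite is known as a one-dimensional integral in $D=4$ \cite{BB,B22}, and order by order in $\ep$ through iterated integrals on two tori \cite{Giroux}.

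For equal masses, dimensional recurrences \cite{Lee} give nested series for the tetrahedron. Fits to high-precision values expressed its finite part \cite{B99} and the next two orders \cite{KPV} by polylogarithms at sixth roots of unity, although its dispersion integrals are elliptic \cite{B22}. We are not aware of a proof of this property to all orders, or of a two-fold representation of the six-mass integral that holds in general $D$.

In this work we obtain both. Theorem~\ref{th:main} gives the six-mass tetrahedron exactly in $D$, as single integrals over Gauss and Appell functions. Corollary~\ref{co:kite} does the same for the kite, and Theorem~\ref{th:six} proves the all-order statement for equal masses. Several ingredients have known antecedents. The matrix integral that we use is the Laplace dual of Baikov's representation \cite{Baikov}, and our sum over connected subgraphs is a parametric relative of loop-tree duality \cite{LTD}. The description by a simplex built from the masses follows the spirit of ref.~\cite{DD}, and the Appell functions are those of the one-loop triangle \cite{FJT}.

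\section{Analytical calculation of the three-loop vacuum tetrahedron diagram}
\label{sec2}

Subsection~\ref{sec21} writes the Feynman integral as an integral over matrices and introduces the geometric variables. In subsection~\ref{sec22} we enlarge the integration region and obtain a sum of 38 terms. In subsection~\ref{sec23} we evaluate 19 of them in closed form and reduce the others to single integrals. Subsection~\ref{sec24} continues the result to all dimensions.

\subsection{Feynman representation and graph polynomials}
\label{sec21}

With Euclidean momenta and $u_{ij}=u_{ji}=m_{ij}^2$, the integral is
\begin{equation}
T(u)=\int\prod_{a=1}^{3}\frac{\dd^Dq_a}{\pi^{D/2}}\prod_{1\le i<j\le4}\frac{1}{(q_i-q_j)^2+u_{ij}},\qquad q_4=0 .
\end{equation}
It converges for $\re\ep>0$, and $D_6=e^{3\gamma\ep}T$ in the notation of refs.~\cite{KPV,WY}. From now on $i,j,k,l$ are the four labels in any order, and a pair $e=ij$ is called an edge.

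After a shift of the loop momenta, any $q_l$ can be set to zero. We then call $l$ the base. For $a,b\ne l$ define the symmetric $3\times3$ matrices
\begin{equation}
A_{ab}=-\alpha_{ab}\ \ (a\neq b),\qquad A_{aa}=\sum_{c\ne a}\alpha_{ac},\qquad
M_{ab}=\frac{u_{al}+u_{bl}-u_{ab}}{2},
\end{equation}
where $\alpha_e$ are the Schwinger parameters, $c$ may equal $l$, and $u_{aa}=0$. Then $\tr AM=\sum_e\alpha_eu_e$. The graph polynomials are $\mathcal U=\det A$ and $\mathcal F=\mathcal U\tr AM$, and
\begin{equation}\label{eq:schw}
T=\int_{\alpha_e>0}\dd^6\alpha\,(\det A)^{\ep-2}e^{-\tr AM}.
\end{equation}
The map from the six $\alpha_e$ to the six entries of $A$ has unit Jacobian.

We work in the convex complex domain
\begin{equation}
\Omega=\{u\in\mathbb C^6:\ \re M\text{ is positive definite}\},
\end{equation}
which does not depend on the base. This domain suffices for all positive masses. Indeed, $T$ is holomorphic for $\re u_e>0$ and homogeneous of degree $-3\ep$, so that
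\begin{equation}\label{eq:real}
T(u)=\lim_{\delta\to0^+}T(u-\ii\delta)=e^{3\pi\ii\ep/2}\lim_{\delta\to0^+}T(\delta+\ii u).
\end{equation}
Here $\delta$ is added to all six variables, and the point $\delta+\ii u$ always lies in $\Omega$.

For real $u\in\Omega$, $M$ is the Gram matrix of the vectors $P_a-P_l$ of a tetrahedron $P_1P_2P_3P_4$ with edge lengths $m_{ij}$. No limit is needed in this case. Set
\begin{equation}
\Delta=\det M,\qquad n_i=M_{jj}M_{kk}-M_{jk}^2,\qquad h_i=\Delta/n_i ,
\end{equation}
so that $h_i$ is the squared height of $P_i$ above the opposite face. The face angle $\phi_{jlk}$ at $P_l$ and the dihedral angle $\theta_{jl}$ at the edge $jl$ are given by
\begin{equation}\label{eq:angles}
\begin{aligned}
\cos\phi_{jlk}&=\frac{M_{jk}}{\sqrt{u_{jl}u_{kl}}}, &\sin^2\phi_{jlk}&=\frac{n_i}{u_{jl}u_{kl}},\\
\cos\theta_{jl}&=\frac{M_{jj}M_{ik}-M_{ij}M_{jk}}{\sqrt{n_in_k}},\qquad &\sin^2\theta_{jl}&=\frac{u_{jl}\Delta}{n_in_k}.
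\end{aligned}
\end{equation}
Schur complements of a symmetric matrix with positive real part again have positive real part. Hence $u_{jl}$, $n_i/u_{jl}$ and $h_i$ have positive real parts on $\Omega$, and their principal powers define $\Delta^{-\ep}$ and $\sqrt{n_i}$. The angles and the powers of their sines continue holomorphically to $\Omega$. An identity between such functions therefore needs to be checked only for real $u$.

\subsection{Siegel representation}
\label{sec22}

If eq.~\eqref{eq:schw} extended over all positive definite matrices, it would be a classical integral \cite{Siegel,Muirhead}.

\begin{lemma}[Siegel integral]\label{le:siegel}
Let $M$ be a symmetric $r\times r$ matrix with $\re M>0$, and let $\re s>(r-1)/2$. Then
\begin{equation}
\int_{A>0}\prod_{a\le b}\dd A_{ab}\,(\det A)^{s-\frac{r+1}{2}}e^{-\tr AM}=\frac{\Gamma_r(s)}{(\det M)^{s}},\qquad
\Gamma_r(s)=\pi^{\frac{r(r-1)}4}\prod_{a=0}^{r-1}\Gamma\Big(s-\frac a2\Big).
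\end{equation}
\end{lemma}

We take $\re\ep>1$ for the moment. For a set $S$ of edges define
\begin{equation}
Z_S=\frac1{\Gamma_3(\ep)}\int_{A>0,\ \alpha_e<0\ (e\in S)}\dd^6\alpha\,(\det A)^{\ep-2}e^{-\tr AM}.
\end{equation}
All these integrals converge absolutely on $\Omega$, and $Z_\emptyset=\Delta^{-\ep}$.

\begin{lemma}\label{le:incl}
We have
\begin{equation}\label{eq:incl}
T=\Gamma_3(\ep)\sum_S(-1)^{|S|}Z_S ,
\end{equation}
and only the 38 sets listed in table~\ref{tab} contribute.
\end{lemma}

\begin{proof}
The quadratic form of $A$ is $\sum_{a<b}\alpha_{ab}(x_a-x_b)^2$, so positive $\alpha_e$ give $A>0$. We may thus integrate over $A>0$ with the factor $\prod_e(1-\mathbf 1_{\alpha_e<0})$. Expanding the product gives eq.~\eqref{eq:incl}.

Let $V$ be a non-empty proper subset of the labels. Evaluating the quadratic form on the indicator of $V$ shows that $\sum_{a\in V,\,b\notin V}\alpha_{ab}>0$ whenever $A>0$. Therefore $Z_S=0$ unless the edges outside $S$ connect all four labels. This excludes all sets with $|S|\ge4$ and the four sets $\{ij,ik,il\}$.
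\end{proof}

\begin{table}[t]
\centering
\begin{tabular}{llcl}
\hline
type & $S$ & number & $Z_S$\\
\hline
empty & $\emptyset$ & 1 & $\Delta^{-\ep}$\\
one edge & $\{ij\}$ & 6 & $\Delta^{-\ep}H(\theta_{kl})$\\
adjacent pair & $\{ij,ik\}$ & 12 & $\Delta^{-\ep}W_{il}$\\
opposite pair & $\{il,jk\}$ & 3 & $\mathcal P_{jk}[\Delta^{-\ep}H(\theta_{jk})]$\\
triangle & $\{ij,ik,jk\}$ & 4 & $\mathcal P_{jk}[\Delta^{-\ep}W_{il}]$\\
path & $\{ik,il,jk\}$ & 12 & $\mathcal P_{jk}[\Delta^{-\ep}W_{ij}]$\\
\hline
\end{tabular}
\caption{The terms of eq.~\eqref{eq:incl}. The last column is derived in subsection~\ref{sec23}.}
\label{tab}
\end{table}

\subsection{Reduction of integration parameters}
\label{sec23}

We introduce
\begin{equation}
\kappa=\frac{\Gamma(1+2\ep)}{\Gamma^2(1+\ep)},\qquad J(\phi)=\int_0^\phi\sin^{2\ep}\!\chi\,\dd\chi,\qquad J(\pi)=4^{-\ep}\pi\kappa ,
\end{equation}
and two one-loop functions. The first is
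\begin{equation}\label{eq:H}
H(\theta)=\frac{\ep}{\pi}J(\pi)\int_0^\theta\sin^{2\ep-1}\!\chi\,\dd\chi
=\frac\kappa2\,v^{\ep}\,{}_2F_1(\ep,2\ep;1+\ep;-v),\qquad v=\tan^2\frac\theta2 .
\end{equation}
The second, written with base $l$, is
\begin{equation}\label{eq:W}
W_{il}=\frac{\phi_{jlk}}{2\pi}+\frac{\sqrt{n_i}}{2\pi}\int_0^\infty\dd x\left[z_j\,\frac{1-(h_i/Q_k)^\ep}{Q_k-h_i}+z_k\,\frac{1-(h_i/Q_j)^\ep}{Q_j-h_i}\right],
\end{equation}
where
\begin{equation}
Q_j=M_{ii}+2M_{ij}x+M_{jj}x^2,\qquad z_j=\frac{M_{jk}M_{ik}-M_{kk}M_{ij}}{n_i},
\end{equation}
and $Q_k$, $z_k$ follow from $j\leftrightarrow k$. Since $\re Q_j>0$ and $\re h_i>0$, the integrand is regular on $\Omega$.

The integrals in eq.~\eqref{eq:W} are Appell functions. For real $u$ with $\phi_{ilj}<\pi/2$, taking $u_{il}/Q_j$ as the integration variable gives
\begin{equation}
\int_0^\infty\frac{Q_j^{-\ep}\,\dd x}{Q_j-h_i}=\frac{u_{il}^{-\ep}}{(1+2\ep)\sqrt{u_{il}u_{jl}}}\,
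F_1\Big(\tfrac12+\ep;1,\tfrac12;\tfrac32+\ep;\frac{h_i}{u_{il}},\sin^2\phi_{ilj}\Big).
\end{equation}

\begin{lemma}\label{le:one}
$Z_{\{ij\}}=\Delta^{-\ep}H(\theta_{kl})$ and $Z_{\{ij,ik\}}=\Delta^{-\ep}W_{il}$.
\end{lemma}

\begin{proof}
Order the rows as $i,j,k$ and write
\begin{equation}
A=\lambda\,ww^{\mathsf T}+\begin{pmatrix}0&0\\0&A'\end{pmatrix},\qquad w=(1,\xi_j,\xi_k)^{\mathsf T}.
\end{equation}
The condition $A>0$ becomes $\lambda>0$, $A'>0$. The Jacobian is $\lambda^2$, $\det A=\lambda\det A'$, and
\begin{equation}\label{eq:signs}
\alpha_{ij}=-\lambda\xi_j,\qquad\alpha_{ik}=-\lambda\xi_k,\qquad\alpha_{il}=\lambda(1+\xi_j+\xi_k).
\end{equation}
If all edges of $S$ contain $i$, the sign conditions involve only $\xi$ and define a region $R_S\subset\mathbb R^2$. We integrate over $\lambda$, and over $A'$ by Lemma~\ref{le:siegel} with $r=2$. Using $\Gamma_3(\ep)=\pi\Gamma(\ep)\Gamma_2(\ep-\frac12)$, we find
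\begin{equation}\label{eq:plane}
Z_S=\frac\ep\pi\,n_i^{1/2-\ep}\int_{R_S}\dd^2\xi\,F^{-1-\ep},\qquad F=w^{\mathsf T}Mw .
\end{equation}

For real $u$, $F$ is the squared distance from $P_i$ to the point $P_l-\xi_j(P_j-P_l)-\xi_k(P_k-P_l)$ in the plane of the opposite face. Choose Cartesian coordinates $\mathbf r$ in this plane, centred at the foot of the height and measured in units of $\sqrt{h_i}$. Then
\begin{equation}\label{eq:cart}
\Delta^{\ep}Z_S=\frac\ep\pi\int_{R_S}\frac{\dd^2\mathbf r}{(1+\mathbf r^2)^{1+\ep}} .
\end{equation}
The region $R_{\{ij\}}$ is the half-plane beyond the line $P_kP_l$, whose signed distance from the origin is $\cot\theta_{kl}$. We integrate parallel to this line using
\begin{equation}\label{eq:line}
\int_{b\cot\phi}^\infty\frac{\dd x}{(b^2+x^2)^{1+\ep}}=b^{-1-2\ep}J(\phi)
\end{equation}
with $\phi=\pi$, and write the perpendicular coordinate as $\cot\chi$. This gives eq.~\eqref{eq:H}.

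The region $R_{\{ij,ik\}}$ is the quadrant $\xi_j,\xi_k>0$. The quadratic $F$ takes its minimum $h_i$ at $z=(z_j,z_k)$, so $(\xi-z)\cdot\nabla F=2(F-h_i)$. Consequently
\begin{equation}
F^{-1-\ep}=\nabla\cdot\left[(\xi-z)\,\frac{h_i^{-\ep}-F^{-\ep}}{2\ep\,(F-h_i)}\right],
\end{equation}
and the vector field is smooth. Its flux through the arc at infinity is $h_i^{-\ep}\phi_{jlk}/(2\ep\sqrt{n_i})$, which gives the first term of eq.~\eqref{eq:W}. On the two half-axes $F$ equals $Q_k$ and $Q_j$, and the fluxes through them give the other two terms.
\end{proof}

Each remaining set in table~\ref{tab} has just one more edge than a set covered by Lemma~\ref{le:one}. We impose the last sign condition by the inversion formula of ref.~\cite{GP}. Define
\begin{equation}\label{eq:P}
\mathcal P_e f=\frac12f+\frac1{2\pi\ii}\int_0^\infty\frac{\dd t}{t}\,\big[f(u_e+\ii t)-f(u_e-\ii t)\big],
\end{equation}
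where the other five variables are held fixed. The shifted points stay in $\Omega$.

\begin{lemma}\label{le:inv}
If all edges of $S$ contain $i$, then $Z_{S\cup\{jk\}}=\mathcal P_{jk}Z_S$. With $Z_S$ given by eq.~\eqref{eq:plane}, the integral over $t$ converges absolutely and is holomorphic for $\re\ep>0$.
\end{lemma}

\begin{proof}
The shift $u_e\to u_e\pm\ii t$ multiplies the integrand of $Z_S$ by $e^{\mp\ii t\alpha_e}$. For $\alpha\neq0$,
\begin{equation}
\mathbf 1_{\alpha<0}=\frac12-\frac1\pi\int_0^\infty\frac{\sin t\alpha}{t}\,\dd t ,
\end{equation}
and the truncated integrals are uniformly bounded. Dominated convergence proves the identity for $\re\ep>1$.

Now let $\beta=\re\ep>0$. The shift of $u_{jk}$ turns $F$ into $F-\ii t\xi_j\xi_k$, and $n_i\sim t^2/4$ at large $t$. Since $\re F\ge c(1+|\xi|^2)$ and $|\im F|\le C\re F$, we have $|F-\ii t\xi_j\xi_k|\ge c'(1+|\xi|^2+|t\xi_j\xi_k|)$. In polar coordinates,
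\begin{equation}
\int_{\mathbb R^2}\frac{\dd^2\xi}{(1+|\xi|^2+|t\xi_j\xi_k|)^{1+\beta}}=\frac1{2\beta}\int_0^{2\pi}\frac{\dd\chi}{1+|t\sin\chi\cos\chi|}=O\Big(\frac{\ln|t|}{|t|}\Big).
\end{equation}
Thus $Z_S(u_{jk}+\ii t)=O(|t|^{-2\beta}\ln|t|)$, locally uniformly in $\ep$. At small $t$ the bracket in eq.~\eqref{eq:P} is $O(t)$.
\end{proof}

This completes table~\ref{tab}, and we arrive at the result for the tetrahedron.

\begin{theorem}\label{th:main}
For $u\in\Omega$ and $\re D<4$,
\begin{multline}\label{eq:main}
T=\pi^{3/2}\,\Gamma(\ep)\Gamma(\ep-\tfrac12)\Gamma(\ep-1)\Bigg\{\Delta^{-\ep}\bigg[1-\frac34\sum_eH(\theta_e)+\frac13\sum_{i\ne l}W_{il}\bigg]\\
+\frac1{2\pi\ii}\sum_e\int_0^\infty\frac{\dd t}{t}\,\big[\Phi_e(u_e+\ii t)-\Phi_e(u_e-\ii t)\big]\Bigg\},
\end{multline}
where $e$ runs over the six edges, $(i,l)$ runs over the twelve ordered pairs, and
\begin{equation}
\Phi_{jk}=\Delta^{-\ep}\Big[\frac12H(\theta_{jk})-\frac13(W_{il}+W_{li})-\frac12(W_{ij}+W_{ik}+W_{lj}+W_{lk})\Big].
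\end{equation}
At $D=2$ and $D=3$ the right-hand side is understood as a limit. Arbitrary positive masses are covered by eq.~\eqref{eq:real}.
\end{theorem}

\begin{proof}
In table~\ref{tab}, the edge $jk$ can be chosen in two ways for an opposite pair, in three ways for a triangle, and in two ways for a path. Averaging over these choices turns eq.~\eqref{eq:incl} into
\begin{equation}\label{eq:avg}
\frac{T}{\Gamma_3(\ep)}=\Delta^{-\ep}\Big[1-\sum_eH(\theta_e)+\sum_{i\neq l}W_{il}\Big]+\sum_e\mathcal P_e\Phi_e .
\end{equation}
We insert eq.~\eqref{eq:P} and use $\sum_e\Phi_e=\Delta^{-\ep}[\frac12\sum H-\frac43\sum W]$. This proves eq.~\eqref{eq:main} for $\re\ep>1$. By Lemma~\ref{le:inv} it extends analytically to $\re\ep>0$.
\end{proof}

The functions $H$ and $W$ are single integrals of elementary functions. Hence eq.~\eqref{eq:main} contains at most two integrations over elementary functions, compared with five in the Feynman parameter representation. Two is also the number needed in ref.~\cite{Freitas} for the finite part in $D=4$ alone.

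\subsection{Continuation to arbitrary dimensions}
\label{sec24}

For $\re D\ge4$ the integrals over $t$ must be continued analytically. This is done with a differential formula for $W$, of the kind associated with Schl\"afli and with Plackett \cite{Plackett}. The proofs of the next two statements are given in appendix~\ref{appA}.

\begin{lemma}\label{le:diff}
On $\Omega$,
\begin{equation}\label{eq:dW}
\dd W_{il}=\frac1{2\pi}\Big(\frac{h_i}{u_{il}}\Big)^{\ep}\dd\phi_{jlk}+\frac\ep\pi\sum_{b=j,k}J(\phi_{ilb})\,\sin^{2\ep}\theta_{bl}\;\dd\ln\tan\frac{\theta_{bl}}2 .
\end{equation}
\end{lemma}

\begin{corollary}\label{co:cont}
The functions $H$ and $W$ are meromorphic in $\ep$. Toward either end of the line $y=u_e+\ii t$, each term of $\Phi_e$ has an expansion
\begin{equation}\label{eq:tail}
y^{-2\ep}\sum_{m\ge0}\frac{a_m+b_m\ln y}{y^{m}}+y^{-3\ep}\sum_{m\ge0}\frac{c_m}{y^m},
\end{equation}
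whose coefficients are meromorphic in $\ep$. It converges for $|y|$ beyond a radius independent of $\ep$. If the tails of the integrals are evaluated term by term, eq.~\eqref{eq:main} holds for all complex $D$ as an identity of meromorphic functions.
\end{corollary}

\section{Application of the method in other Feynman integrals}
\label{sec3}

We now apply these formulas to a diagram with external legs and to the single-scale tetrahedron, and then summarize the procedure.

\paragraph{The kite diagram with five masses}
Remove the propagator $12$ and the integration over $q_1-q_2$, and let $p^2=-(q_1-q_2)^2$ be the Minkowskian external invariant. This defines
\begin{equation}
K(p^2)=\int\frac{\dd^Dq_3\,\dd^Dq_4}{\pi^{D}}\prod_{ij\ne12}\frac1{(q_i-q_j)^2+u_{ij}} .
\end{equation}

\begin{corollary}\label{co:kite}
Set $u_{12}=p^2$. For $u\in\Omega$ and arbitrary $D$,
\begin{equation}\label{eq:kite}
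K(p^2)=\pi^{3/2}\,\Gamma(\ep)\Gamma(\ep-\tfrac12)\,(p^2)^{\ep-1}\sum_{S\not\ni12}(-1)^{|S|}Z_S .
\end{equation}
The sum contains 24 terms of table~\ref{tab}. Fourteen are in closed form and ten are single integrals of one-loop functions.
\end{corollary}

\begin{proof}
Let $\re\ep>1$ and write $\det A=\mathcal U_0+\alpha_{12}\,\mathcal U_1$. The Gaussian integrals over $q_3$ and $q_4$ give
\begin{equation}
K=\int_{\alpha_e>0}\dd^5\alpha\;\mathcal U_1^{\ep-2}\exp\Big(p^2\frac{\mathcal U_0}{\mathcal U_1}-\sum_{e\ne12}\alpha_eu_e\Big).
\end{equation}
When these five parameters are positive, $A>0$ is equivalent to $\alpha_{12}>-\mathcal U_0/\mathcal U_1$. Moreover,
\begin{equation}
\int_{-\mathcal U_0/\mathcal U_1}^\infty\dd\alpha_{12}\,(\det A)^{\ep-2}e^{-\alpha_{12}p^2}=\Gamma(\ep-1)\,(p^2)^{1-\ep}\,\mathcal U_1^{\ep-2}e^{p^2\mathcal U_0/\mathcal U_1}.
\end{equation}
So $\Gamma(\ep-1)(p^2)^{1-\ep}K$ is the integral over $A>0$ with only five sign conditions. We expand these as in Lemma~\ref{le:incl} and continue in $\ep$ by Corollary~\ref{co:cont}.
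\end{proof}

Real kinematics outside $\Omega$ are reached as in eq.~\eqref{eq:real}, with degree of homogeneity $-1-2\ep$. The ratio $\mathcal U_0/\mathcal U_1$ is the minimum of $\sum_{ab\neq12}\alpha_{ab}(x_a-x_b)^2$ at $x_1-x_2=1$, so it is at most $\frac14\sum_{e\ne12}\alpha_e$. The common shift of the six variables by $-\ii\delta$ therefore reproduces the Feynman prescription.

\paragraph{\boldmath The $D_6$ diagram with equal masses}
Set all masses to one. The six integrals in eq.~\eqref{eq:avg} are then equal. Let $y=u_{jk}=4\sin^2(\phi/2)$ be the variable that is shifted, so that $\phi=\phi_{jlk}$. Eq.~\eqref{eq:angles} gives
\begin{equation}
\Delta=\frac{y(3-y)}4,\qquad h\equiv h_i=\frac{3-y}{4-y},\qquad \tan^2\frac{\theta_{jk}}2=\frac1{3-y},\qquad\cos\theta_{jl}=\frac{\tan(\phi/2)}{\sqrt3}.
\end{equation}
It follows that $\sin^2\theta_{jk}=h/\cos^2(\phi/2)$, $\sin^2\theta_{jl}=4h/3$ and
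\begin{equation}
\dd\ln\tan\frac{\theta_{jk}}2=\frac{\sin\phi\,\dd\phi}{3-y},\qquad \dd\ln\tan\frac{\theta_{jl}}2=-\frac{\sqrt3}{2}\frac{\dd\phi}{3-y}.
\end{equation}
The face angles needed in Lemma~\ref{le:diff} are $\phi_{ijk}=\phi_{ljk}=(\pi-\phi)/2$ and $\phi_{ijl}=\phi_{ilj}=\pi/3$. Abbreviate $H=H(\theta_{jk})$ and define
\begin{equation}
\sigma=\Big(\frac43\Big)^\ep J\Big(\frac\pi3\Big),\qquad C(\phi)=\int_0^\phi\bigg[\frac{\cos(\chi/2)}{\cos(\phi/2)}\bigg]^{2\ep}\dd\chi .
\end{equation}
Since $2J(\frac{\pi-\phi}2)=J(\pi)-\cos^{2\ep}(\phi/2)\,C(\phi)$, the lemma yields
\begin{align}
\pi\frac{\dd W_{il}}{\dd\phi}&=h^\ep\bigg[\frac12-\frac{\sqrt3\,\ep\sigma}{3-y}\bigg],\label{eq:eq1}\\
\pi\frac{\dd}{\dd\phi}\Big(W_{ij}-\frac H2\Big)&=-h^\ep\bigg[\frac14+\frac\ep2\,\frac{\sqrt3\,\sigma+C\sin\phi}{3-y}\bigg].\label{eq:eq2}
\end{align}
Both $W_{il}$ and $W_{ij}-H/2$ vanish at $\phi=0$. To see this, use eq.~\eqref{eq:cart}. The region of $W_{il}$ closes up. The region of $W_{ij}$ becomes a right-angled wedge with one boundary line through the origin, which is half of the half-plane of $H$.

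The last term of eq.~\eqref{eq:avg} is $\mathcal P f$, with $f=\Delta^{-\ep}(3H-4W_{il}-12W_{ij})$. It equals $\frac1{2\pi\ii}\int f\,\dd y/(y-1)$ along the line $\re y=1$, passing to the right of the pole. By eqs.~\eqref{eq:eq1} and \eqref{eq:eq2}, $f$ is holomorphic for $\re y<3$ off the negative axis. It is $O(|y|^{-\ep})$ at the origin and $O(|y|^{-2\ep}\ln|y|)$ at infinity. For $0<\ep<1$ we can thus close the contour to the left:
\begin{equation}\label{eq:close}
\mathcal Pf=f(1)+\frac1\pi\int_0^\infty\frac{\dd s}{1+s}\,\im f(-s+\ii0).
\end{equation}
On the cut we have $\phi=\ii\eta$, $s=4\sinh^2(\eta/2)$ and $h=(3+s)/(4+s)$. There
\begin{equation}
f=e^{-\ii\pi\ep}\Big[\frac{s(3+s)}4\Big]^{-\ep}\Big(-3H+\frac{\ii g}{\pi}\Big),
\end{equation}
where $H$ is eq.~\eqref{eq:H} at $v=1/(3+s)$, and the real function $g$ is
\begin{equation}\label{eq:g}
\begin{aligned}
g&=\int_0^\eta\dd\eta'\,h^\ep\bigg[1+\ep\,\frac{10\sqrt3\,\sigma-6\,c\sinh\eta'}{3+s}\bigg],\\
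c&=-\ii C(\ii\eta)=\sinh\eta\;{}_2F_1\Big(1,1+\ep;\frac32;-\frac s4\Big).
\end{aligned}
\end{equation}
In the integrand, $h$, $s$ and $c$ are evaluated at $\eta'$.

Let $H_0$ and $W_0$ be the values at $y=1$. That is, $H_0$ is eq.~\eqref{eq:H} at $v=1/2$, and $\pi W_0$ is the integral of the right-hand side of eq.~\eqref{eq:eq1} over $0<\phi<\pi/3$. We combine eqs.~\eqref{eq:avg} and \eqref{eq:close} and apply the duplication formula to $\Gamma_3(\ep)$. For $0<\ep<1$ we obtain
\begin{align}
D_6&=\frac{2^{1-\ep}e^{3\gamma\ep}\,\Gamma(1+\ep)\Gamma(1+2\ep)}{\ep^2(1-\ep)(1-2\ep)}\,B(\ep),\label{eq:D6}\\
B(\ep)&=\pi^2(1-3H_0-4W_0)+2^\ep\int_0^\infty\dd s\,\frac{3\pi\sin(\pi\ep)\,H+\cos(\pi\ep)\,g}{(1+s)\,[s(3+s)]^{\ep}} .\label{eq:B}
\end{align}

No elliptic curve appears in this formula, and its number content can be determined to all orders. We use the multiple polylogarithms \cite{Goncharov}
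\begin{equation}
G(a_1,\dots,a_w;x)=\int_0^x\frac{\dd t}{t-a_1}\,G(a_2,\dots,a_w;t),\qquad G(;x)=1 .
\end{equation}
Let $\mathcal A_w$ be the $\mathbb Q$-span of the convergent values $G(a_1,\dots,a_w;1)$ in which each $a_r$ is zero or a sixth root of unity. We put $\mathcal A_0=\mathbb Q$, and $\mathcal A_w=0$ for $w<0$.

\begin{theorem}\label{th:six}
For unit masses and every integer $m$, the coefficient of $\ep^m$ in $(1-\ep)(1-2\ep)D_6$ belongs to $\mathcal A_{m+4}$.
\end{theorem}

The proof, which constructs the coefficients recursively, is given in appendix~\ref{appB}. The statement agrees with the form found numerically for $m\le2$ in ref.~\cite{KPV}.

Eq.~\eqref{eq:B} can be checked analytically. Since $D_6$ is finite in $D=3$ and has only a simple pole in $D=4$, the function $B$ must vanish at $\ep=1/2$ and at $\ep=0$.

At $\ep=1/2$ we have $H(\theta)=\theta/\pi$, and $2\pi W_0=3\theta_0-\pi$ is the solid angle at a vertex, with $\cos\theta_0=1/3$. The first term of $B$ is $3\pi(\pi-3\theta_0)$. The second is
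\begin{equation}
3\sqrt2\int_0^\infty\frac{2\arctan(1/\sqrt{3+s})\,\dd s}{(1+s)\sqrt{s(3+s)}}=6\sqrt2\,\pi\int_0^1\frac{\dd r}{3+r^2+\sqrt{3+r^2}}=3\pi(3\theta_0-\pi),
\end{equation}
and the two cancel.

As $\ep\to0$ we have $H\to1/2$ and $W_0\to1/6$. The first term of $B$ gives $-7\pi^2/6$, and the integral of $H$ gives $\pi^2/2$. Integrating by parts, the integral of $g$ becomes $\int_0^\infty R\,g'\,\dd\eta$, with $R$ defined in eq.~\eqref{eq:R}. With $x=e^{-\eta}$,
\begin{equation}
\begin{aligned}
R&=\frac{x^{2\ep}}{2\ep}-\ln(1-x+x^2)+O(\ep),\\
g'&=-2+\frac{3\,\Gamma^2(1-\ep)}{\Gamma(1-2\ep)}\,x^\ep+\ep\Big[\ln h+\frac{10\pi}{\sqrt3\,(3+s)}-3\eta\,\partial_\eta\ln(1+x+x^2)\Big]+O(\ep^2),
\end{aligned}
\end{equation}
where the remainders decay exponentially in $\eta$. This gives $-\pi^2/12+\pi^2/18+25\pi^2/36=2\pi^2/3$, so that $B(0)=0$ as required.

\paragraph{The calculation algorithm}
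The procedure has four steps. We regard the Schwinger parameters as the entries of a symmetric matrix, and extend the integration to the positive cone. We then keep only the sets $S$ whose complement is connected. Next, the sign conditions that share a label are integrated as a one-loop function. Finally, each remaining condition is imposed by eq.~\eqref{eq:P}. Higher integer powers of the propagators follow by differentiating with respect to $u_e$.

The first two steps apply without change to the $L$-loop integral with all $L(L+1)/2$ propagators $(q_i-q_j)^2+u_{ij}$. One takes $r=L$ and $s=(L+1-D)/2$ in Lemma~\ref{le:siegel}, and only sets with $|S|\le L(L-1)/2$ survive. For $L=2$ there are four terms, a power of the K\"all\'en function and three Gauss functions, which is the structure found in ref.~\cite{DT}.

\section{Conclusion and outlook}

We have expressed the three-loop vacuum tetrahedron with six masses, and the two-loop kite with five masses, as single integrals of one-loop functions in arbitrary dimensions. For equal masses the formula shows that the normalized tetrahedron is a uniform-weight series of polylogarithms at sixth roots of unity. Three limitations remain.
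\begin{itemize}
\item \textbf{Numerical use.} If the masses are not the edge lengths of a Euclidean tetrahedron, the result is the boundary value \eqref{eq:real}. Individual terms also have poles in $\ep$ that cancel in the sum. We have not made a numerical implementation, and we claim no gain in speed over ref.~\cite{B22} for the finite part in $D=4$.
\item \textbf{The smallest algebra of constants.} Through weight six, ref.~\cite{KPV} found that harmonic polylogarithms at $e^{\ii\pi/3}$ already suffice. Theorem~\ref{th:six} does not prove this refinement, and it does not treat diagrams with massless lines.
\item \textbf{Non-integer powers.} A factor $\alpha_e^{\nu-1}$ with non-integer $\nu$ spoils the free integration over $\alpha_e$ on which eq.~\eqref{eq:plane} relies.
\end{itemize}

\appendix

\section{The proofs of Lemma~\ref{le:diff} and Corollary~\ref{co:cont}}
\label{appA}

\begin{proof}[Proof of Lemma~\ref{le:diff}]
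Let $u$ be real. By eq.~\eqref{eq:cart}, $W_{il}$ is the integral of a rotation-invariant density over a wedge with apex $P_l$. The wedge is bounded by the extensions of $P_jP_l$ and $P_kP_l$ beyond $P_l$. Up to a rotation, it is fixed by its opening angle $\phi_{jlk}$ and by the signed distances $d_b=\cot\theta_{bl}$, $b=j,k$, of the two lines from the origin.

Let $x$ be the coordinate along the line $P_bP_l$, measured from the point closest to the origin and increasing from $P_b$ toward $P_l$. The boundary ray is $x>x_0$, where
\begin{equation}
x_0=\sqrt{1+d_b^2}\,\cot\phi_{ilb},\qquad 1+d_b^2+x_0^2=\frac{u_{il}}{h_i}.
\end{equation}
First rotate this line about the origin so that the wedge opens by $\dd\phi$. The point $x$ moves outward by $x\,\dd\phi$, and $W_{il}$ changes by
\begin{equation}
\frac\ep\pi\,\dd\phi\int_{x_0}^\infty\frac{x\,\dd x}{(1+d_b^2+x^2)^{1+\ep}}=\frac{\dd\phi}{2\pi}\Big(\frac{h_i}{u_{il}}\Big)^\ep .
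\end{equation}
Next translate the line. It moves outward by $-\dd d_b=\dd\theta_{bl}/\sin^2\theta_{bl}$. By eq.~\eqref{eq:line}, $W_{il}$ changes by $\frac\ep\pi J(\phi_{ilb})\sin^{2\ep-1}\theta_{bl}\,\dd\theta_{bl}$. Adding the three variations gives eq.~\eqref{eq:dW}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:cont}]
We have $J(\pi/2)=J(\pi)/2$ and $H(\pi/2)=1/2$, and $W_{il}=1/4$ when $M$ is the unit matrix. Integrating the differentials of $J$, $H$ and $W$ from these points shows that all three functions are meromorphic in $\ep$.

Now let $y=u_{jk}\to\infty$ with the other variables fixed. Then
\begin{equation}
\Delta=-\tfrac14u_{il}\,y^2+O(y),\qquad n_i=-\tfrac14y^2+O(y),\qquad n_l=-\tfrac14y^2+O(y),
\end{equation}
while $n_j$ and $n_k$ do not depend on $y$. So $\sqrt{n_i}$ and $\sqrt{n_l}$ are meromorphic at $y=\infty$. By eq.~\eqref{eq:angles}, the same holds for every $\cos\theta$ and every $e^{2\ii\phi}$. Hence the forms $\dd\phi$ and $\dd\ln\tan(\theta/2)$ have at most simple poles there.

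Consider eq.~\eqref{eq:dW} for $W_{ij}$, $W_{ik}$ and $W_{il}$; the terms with $i\leftrightarrow l$ are identical in form. The quantities
\begin{equation}
h_i,\quad \sin^2\theta_{jl},\quad \sin^2\theta_{kl},\quad y\sin^2\theta_{jk},\quad y^{-1}\sin^2\phi_{ijk},\quad y^{-1}\sin^2\phi_{ikj}
\end{equation}
are holomorphic and non-zero at infinity. The factors $J$ that accompany $\theta_{jl}$ and $\theta_{kl}$ are independent of $y$. The factors that accompany $\theta_{jk}$ are $J(\phi_{ijk})$ and $J(\phi_{ikj})$. For non-integer $\ep$, each is a constant plus $y^{\ep}$ times a function holomorphic at infinity.

Thus $\dd W$ and $\dd H(\theta_{jk})$ have the form $[f_1(1/y)+y^{-\ep}f_2(1/y)]\,\dd y/y$, where $f_1$ and $f_2$ are holomorphic in a disc independent of $\ep$. Integration and multiplication by $\Delta^{-\ep}$ give eq.~\eqref{eq:tail}. The integration constants are fixed at a finite point, so they are meromorphic in $\ep$.

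Finally, write $\dd t/t=\dd y/(y-u_e)$, cut the integral at a large $|y|$, and expand the denominator on the tails. For $\re\ep>0$ the tails can be integrated term by term. The resulting series converge geometrically, locally uniformly in $\ep$ away from a discrete set of poles. Together with the integral over the finite segment, they provide the continuation.
\end{proof}

\section{The proof of Theorem~\ref{th:six}}
\label{appB}

Let $\omega=e^{\ii\pi/3}$, and call $0,1,\omega,\dots,\omega^5$ letters. We use three standard properties \cite{Goncharov}. Products of the functions $G$ are given by shuffles, so $\mathcal A_v\mathcal A_w\subset\mathcal A_{v+w}$. For $a_w\neq0$ one has $G(a;\omega^r)=G(\omega^{-r}a;1)$. The shuffle-regularized values of divergent $G(a_1,\dots,a_w;1)$ also lie in $\mathcal A_w$.

We say that a Laurent series $f=\sum_m\ep^mf_m(x)$ is \emph{regular of weight $w$} if each $f_m$ is a finite sum of terms $b\,G(a_1,\dots,a_r;x)$. Here the $a$'s are letters, $b\in\mathcal A_{m+w-r}$, and $a_r\ne0$ or $r=0$. Weights add under multiplication.

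The series $1/\ep$ has weight one, and $(1-x/\omega^r)^{p\ep}$ has weight zero for integer $p$. The constants $\ii\pi$, $\ln2$ and $\ln3$ lie in $\mathcal A_1$, and $\zeta(r)\in\mathcal A_r$. Therefore $2^\ep$, $3^\ep$, $e^{\ii\pi\ep}$, $\kappa$ and $e^{3\gamma\ep}\Gamma(1+\ep)\Gamma(1+2\ep)$ have weight zero. By eq.~\eqref{eq:D6}, it suffices to show that $B$ has weight two.

\begin{lemma}\label{le:prim}
Let $f$ be regular of weight $w$, let $a$ be a letter, and let $p$ be an integer. Then $x^{p\ep}f\,\dd x/(x-a)$ has a primitive $x^{p\ep}E(x)$ with $E$ regular of weight $w+1$. If $p=a=0$, a term $f(0)\ln x$ must be added.
\end{lemma}

\begin{proof}
Put $f_*=f(0)$ if $a=0$, and $f_*=0$ otherwise. Take $E=f_*/(p\ep)+\tilde E$, omitting the first term when $p=0$, with
\begin{equation}
\tilde E(x)=\int_0^x\frac{f(t)-f_*}{t-a}\,\dd t-p\ep\int_0^x\frac{\tilde E(t)}{t}\,\dd t .
\end{equation}
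Differentiation shows that this gives a primitive. The equation determines $\tilde E$ order by order in $\ep$, and each integration prepends one letter.
\end{proof}

We use the variable $x=e^{\ii\phi}=e^{-\eta}$, in terms of which
\begin{equation}
s=\frac{(1-x)^2}x,\qquad 1+s=\frac{1-x+x^2}x,\qquad3+s=\frac{1+x+x^2}x,\qquad4+s=\frac{(1+x)^2}x .
\end{equation}
All zeros and poles in $\mathbb C$ are letters. So $h^\ep$ and $x^{-2\ep}[s(3+s)]^{-\ep}$ are regular of weight zero. We also need
\begin{equation}
\Lambda\equiv\frac{\sqrt3\,\dd\phi}{3+s}=\dd\ln\frac{x-\omega^{-2}}{x-\omega^2}.
\end{equation}

Below, primitives are evaluated at $x=1$, $\omega$ or $\omega^2$. The integrands have at most integrable singularities at these points, uniformly for small $\ep$. Hence the limit commutes with the expansion in $\ep$, and it equals the regularized value.

\emph{The function $H$.} With $v=1/(3+s)$, eq.~\eqref{eq:H} reads
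\begin{equation}
H=\frac{\ep\kappa}2\int_0^x x^\ep(1+x+x^2)^\ep(1+x)^{-4\ep}\,\dd\ln v .
\end{equation}
By Lemma~\ref{le:prim}, $x^{-\ep}H$ is regular of weight zero. The value $H_0$ at $x=\omega$ also has weight zero.

\emph{The constants $\sigma$ and $W_0$.} The substitution $x=e^{2\ii\chi}$ in $J(\pi/3)$, and eq.~\eqref{eq:eq1}, give
\begin{equation}
\ii\sigma=\frac{3^{-\ep}e^{\ii\pi\ep}}{2}\int_1^{\omega^2}x^{-\ep}(1-x)^{2\ep}\frac{\dd x}x,\qquad
\ii\pi W_0=\int_1^\omega h^\ep\Big[\frac{\dd x}{2x}-\ep\,(\ii\sigma)\Lambda\Big].
\end{equation}
Both have weight one. Thus $\pi^2(1-3H_0-4W_0)$ has weight two.

\emph{The integral of $H$.} The integral $\int_0^\infty[s(3+s)]^{-\ep}H\,\dd\ln(1+s)$ is covered by Lemma~\ref{le:prim} with $p=3$, and has weight one. Its coefficient $3\pi\,2^\ep\sin\pi\ep$ also has weight one.

\emph{The integral of $g$.} Let $x^{-\ep}E$ be the primitive of $x^{-\ep}(1+x)^{2\ep}\dd x/x$ given by Lemma~\ref{le:prim}. Then $E$ is regular of weight one, and
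\begin{equation}
c=(1+x)^{-2\ep}\big[x^\ep E(1)-E(x)\big].
\end{equation}
Eq.~\eqref{eq:g} becomes
\begin{equation}
\dd g=-h^\ep\Big[\frac{\dd x}x+10\,\ep\,(\ii\sigma)\Lambda+3\,\ep\,c\,\dd\ln(3+s)\Big].
\end{equation}
This is a sum of forms $x^{p\ep}f\,\dd x/(x-a)$ with $p\in\{0,1\}$ and $f$ regular of weight zero. By Lemma~\ref{le:prim} again,
\begin{equation}\label{eq:R}
R=\int_s^\infty\frac{\dd s'}{(1+s')[s'(3+s')]^{\ep}}
\end{equation}
is $x^{2\ep}$ times a regular series of weight one. We integrate by parts. The boundary terms vanish for $0<\ep<1$, so
\begin{equation}
\int_0^\infty\frac{g\,\dd s}{(1+s)[s(3+s)]^\ep}=-\int_{x=0}^{1}R\,\dd g .
\end{equation}
A last application of the lemma, with $p=2$ and $p=3$, shows that this has weight two. Its coefficient $2^\ep\cos\pi\ep$ has weight zero.

All three terms of $B$ therefore have weight two, which proves the theorem. \qed

\end{document}
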